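\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Trd}{\mathrm{Trd}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ed}{\mathrm{ed}}
\newcommand{\SU}{\mathrm{SU}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Division algebras of degree five]{Division algebras of degree five with involution of the second kind, dihedral extensions, and commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every division algebra of degree five with an involution of the second kind is dihedral over the fixed field of its center, with no assumptions on the characteristic or on roots of unity. This settles the outer form of Albert's cyclicity problem in degree five. As applications, we describe the groups of type $\textsf{A}_4$ attached to such algebras that become quasi-split over an extension of odd degree, compute the essential dimension of algebras of degree five admitting a unitary involution, and find generators for the $5$-torsion in the kernel of the corestriction. We also give a partial positive answer, in degree five, to the question of Amitsur and Rowen on commutators.
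\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Let $K/F$ be a separable quadratic field extension with nontrivial automorphism $\iota$, and let $B$ be a central simple $K$-algebra. A \emph{$K/F$-involution} on $B$ is an anti-automorphism of order two that restricts to $\iota$ on $K$. By the theorem of Albert, Riehm and Scharlau, such an involution exists if and only if the class of $B$ lies in the kernel of the corestriction $\Br(K) \to \Br(F)$ (cf. \cite[Theorem 3.1]{KMRT}). These algebras underlie the simple algebraic groups of outer type $\textsf{A}$.

In odd degree $n$, the basic examples are obtained as follows. Let $M/F$ be a Galois extension with dihedral group
$$
D_n = \langle \sigma, s \mid \sigma^n = s^2 = 1, \ s\sigma s = \sigma^{-1} \rangle
$$
such that $K$ is the fixed field of $\sigma$, and let $\alpha \in F^{\times}$. The cyclic algebra
$$
(M/K, \sigma, \alpha) = \bigoplus_{i=0}^{n-1} M y^i, \qquad y^n = \alpha, \quad y\mu = \sigma(\mu) y \ \ (\mu \in M),
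$$
has a $K/F$-involution that fixes $y$ and acts as $s$ on $M$. We will say that this algebra is \emph{dihedral over $F$}, and will call the involution \emph{standard}.

Albert's cyclicity problem asks whether every division algebra of prime degree $p$ is cyclic (cf. \cite[Problem 1.1]{ABGV}). Its outer form, for $p$ odd, asks whether \emph{every division algebra of degree $p$ with a $K/F$-involution is dihedral over $F$}. For $p = 3$, the first problem was solved by Wedderburn, and the second by Haile and Knus \cite{HK}; see also \cite{HKRT} and \cite[\S 19]{KMRT}. For $p = 5$, the first problem was solved very recently by Belmans and Van den Bergh \cite{BV}. Applied to $B$, their theorem yields a cyclic presentation over $K$, but neither of the two parameters of this presentation need be compatible with $\iota$. Our main result solves the second problem for $p = 5$.

\begin{thm}\label{T:main}
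Let $K/F$ be a separable quadratic extension of fields of arbitrary characteristic, and let $B$ be a central division $K$-algebra of degree $5$ that admits a $K/F$-involution. Then $B$ contains a noncentral element $y$ such that $\alpha = y^5$ lies in $F$. Moreover, $B \simeq (M/K, \sigma, \alpha)$ for a Galois extension $M/F$ with group $D_5$, i.e. $B$ is dihedral over $F$.
\end{thm}

The proof builds directly on the construction in \cite{BV}, which combines Rowen's normalization of Brauer factor sets \cite{Rowen}, an alternating trilinear form on a maximal subfield, and a kernel argument of Haile \cite{Haile}. The additional point needed here is that Rowen's normalization does not commute with a given involution, but the discrepancy is conjugation by a symmetric element of the maximal subfield. It can therefore be absorbed by changing the involution (Proposition \ref{P:sym}). After this, all of the linear algebra in \cite{BV} descends from $K$ to $F$.

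Next, we state three consequences of Theorem \ref{T:main}. The first one identifies the standard involutions. It is a degree five counterpart of the description of the so-called distinguished involutions in degree three (cf. \cite{HK}, \cite{HKRT}).

\begin{cor}\label{C:groups}
Assume that $\mathrm{char}\: F \neq 2$, and let $\tau$ be a $K/F$-involution on a central division $K$-algebra $B$ of degree $5$. The group $\SU(B, \tau)$ becomes quasi-split over some extension of $F$ of odd degree if and only if $(B, \tau)$ is isomorphic to a dihedral algebra with its standard involution.
\end{cor}

For the second one, we fix a base field $k$. Given an extension $F/k$, let $\mathcal{U}_5(F)$ be the set of isomorphism classes of $F$-algebras that are Azumaya of degree $5$ over some quadratic \'etale $F$-algebra and admit an $F$-linear involution that is nontrivial on the center. The involution is not part of the data.

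\begin{cor}\label{C:ed}
The essential dimension $\ed_k(\mathcal{U}_5)$ equals $2$ if the polynomial $X^2 + X - 1$ has a root in $k$, and equals $3$ otherwise.
\end{cor}

\begin{cor}\label{C:cor}
For any separable quadratic extension $K/F$, the kernel of the corestriction ${}_5\Br(K) \to {}_5\Br(F)$ is generated by the classes of algebras of degree $5$ that are dihedral over $F$.
\end{cor}

We conclude the paper with an application of the same technique to a different problem. Amitsur and Rowen \cite{AR} showed that every element of reduced trace zero in a central simple algebra is a sum of two additive commutators, and left open whether one commutator suffices in a division algebra. One does suffice in degrees $2$ and $3$, whereas Jang \cite{Jang} has found a counterexample in degree $4$.

To state our result in degree $5$, let $L = F(z)$ be a separable quintic extension of $F$, and let $z_1, \ldots, z_5$ be the conjugates of $z$ in a separable closure $F_s$. The group $\Gal(F_s/F)$ permutes the indices. We denote by $L_{20}$ the \'etale $F$-algebra of Galois-equivariant $F_s$-valued functions on the set of ordered pairs $(i,j)$ with $i \neq j$, and by $L_{10}$ the subalgebra of symmetric functions. Let $\zeta(z) \in L_{10}$ be the function $(i,j) \mapsto z_i + z_j$.

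\begin{thm}\label{T:comm}
Let $D$ be a central division algebra of degree $5$ over a field $F$, and let $z \in D$ be an element of reduced trace zero that generates a separable maximal subfield $L$. If
\begin{equation}\label{E:norm}
\zeta(z) \in F^{\times} \cdot N_{L_{20}/L_{10}}(L_{20}^{\times}),
\end{equation}
then $z = xy - yx$ for some $x, y \in D$.
\end{thm}

\begin{cor}\label{C:comm}
Let $D$ be a central division algebra of degree $5$ over $F$.

{\rm (1)} If ${}_2\Br(F') = 0$ for every separable extension $F'/F$ of degree $\leq 10$, then every element of $D$ of reduced trace zero is a commutator.

{\rm (2)} If $-1$ is a square in $F$, then every element of reduced trace zero of the form $c\eta^2$, with $c \in F$ and $\eta \in D$, is a commutator.
\end{cor}

The hypothesis in (1) places no restriction on the $5$-torsion of the Brauer group. It holds, for example, for all perfect fields of characteristic $2$, and for all algebraic extensions of $\Q$ that contain the roots of unity of $2$-power order. It should be stressed that these results do \emph{not} settle the question of Amitsur and Rowen in degree $5$ over an arbitrary field, as we do not know whether condition (\ref{E:norm}) can be removed.

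\vskip2mm

\noindent {\bf Notations and conventions.} We write $\Trd$ and $\Nrd$ for the reduced trace and norm, $[A]$ for the Brauer class of $A$, and ${}_n\Br$ for the $n$-torsion of the Brauer group. Given a field $Z$, a character $\chi \in H^1(Z, \Z/p\Z)$ and an element $\alpha \in Z^{\times}$, we let $(\chi, \alpha) \in {}_p\Br(Z)$ denote the class of the corresponding cyclic algebra. For a quadratic extension $K/F$ as above, we set
$$
K^- = \{ \kappa \in K \mid \iota(\kappa) = -\kappa \}.
$$
This is a one-dimensional $F$-vector space, which coincides with $F$ in characteristic $2$. If $\tau$ is a $K/F$-involution, then the reduced characteristic polynomial of $\tau(x)$ is obtained by applying $\iota$ to that of $x$. Finally, the center of a noncommutative finite-dimensional division algebra is infinite, so Zariski-density arguments are available throughout.

\section{Normalized elements and involutions}\label{S:norm}

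\noindent {\bf 2.1. Matrix coordinates.} Let $A$ be a central division algebra of odd degree $n > 1$ over a field $Z$, and let $E \subset A$ be a separable maximal subfield. We fix an identification $A \otimes_Z Z_s = M_n(Z_s)$ under which $E \otimes_Z Z_s$ is the algebra of diagonal matrices. The entries of $x \in A$ will be denoted $x_{ij}$, and the diagonal entries of $a \in E$ will be denoted $a_i$. Thus, $a \mapsto a_i$ runs through the $Z$-embeddings of $E$ into $Z_s$.

\begin{lemma}\label{L:mono}
Let $\gamma$ be an automorphism of the field $Z_s$, and let $\theta$ be a $\gamma$-semilinear automorphism (resp., anti-automorphism) of $M_n(Z_s)$ that preserves the diagonal subalgebra. Then there is a monomial matrix $N$ such that
$$
\theta(X) = N \gamma(X) N^{-1} \qquad (\text{resp., } \ \theta(X) = N \gamma(X)^t N^{-1}),
$$
where $\gamma$ acts on matrices entrywise.
\end{lemma}

\begin{proof}
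The Skolem--Noether theorem gives such a formula with $N$ invertible. Since $N$ normalizes the diagonal subalgebra, it is monomial.
\end{proof}

Let $U \subset M_n(Z_s)$ be the set of matrices all of whose entries are nonzero. We call a map $\Theta \colon U \to M_n(Z_s)$ \emph{equivariant} if it commutes with the entrywise action of field automorphisms and with conjugation by monomial matrices. The algebra $A$ is the set of elements fixed by all $1 \otimes \gamma$ with $\gamma \in \Gal(Z_s/Z)$. So, Lemma \ref{L:mono} shows that
\begin{equation}\label{E:equiv}
\Theta(A \cap U) \subset A \quad \text{for every equivariant map } \Theta.
\end{equation}

\vskip1mm

\noindent {\bf 2.2. Rowen's normalization.} We say that $v \in A$ is \emph{normalized} (with respect to $E$) if $v_{ij} v_{ji} = 1$ for all $i, j$. The existence of such elements is a consequence of a theorem of Rowen \cite{Rowen}. We will use the explicit formula from \cite[Lemma 2]{BV}:
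$$
\Phi(X)_{ij} = \left( \frac{X_{ij}}{X_{ji}} \right)^{(n+1)/2} \prod_{k=1}^n \frac{X_{jk}}{X_{ik}} \qquad (X \in U).
$$

\begin{lemma}\label{L:Rowen}
The map $\Phi$ is equivariant. The set $A \cap U$ is nonempty, and $\Phi(w)$ is a normalized element of $A$ for every $w \in A \cap U$.
\end{lemma}

\begin{proof}
Clearly, $\Phi$ commutes with field automorphisms and with permutations of the indices. If each $X_{ij}$ is multiplied by $d_i/d_j$, then $\Phi(X)_{ij}$ is multiplied by $(d_i/d_j)^{n+1} (d_j/d_i)^n = d_i/d_j$. Hence $\Phi$ is equivariant. The set $A \cap U$ is nonempty because $A$ is Zariski-dense in $M_n(Z_s)$. The last assertion follows from (\ref{E:equiv}) and the identity $\Phi(X)_{ij} \Phi(X)_{ji} = 1$.
\end{proof}

The map $\Phi$ does not commute with transposition. To measure the failure, we set
$$
\Psi(X) = \Phi(X^t)^t \quad \text{and} \quad \Lambda(X) = \mathrm{diag}(\lambda_1, \ldots, \lambda_n), \ \ \text{where} \ \ \lambda_i = \prod_{k=1}^n X_{ik} X_{ki}.
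$$
The map $\Lambda$ is equivariant and satisfies $\Lambda(X^t) = \Lambda(X)$. Furthermore,
$$
\frac{\Psi(X)_{ij}}{\Phi(X)_{ij}} = \prod_{k=1}^n \frac{X_{ki}}{X_{kj}} \cdot \frac{X_{ik}}{X_{jk}} = \frac{\lambda_i}{\lambda_j},
$$
which means that
\begin{equation}\label{E:Psi}
\Psi(X) = \Lambda(X) \Phi(X) \Lambda(X)^{-1}.
\end{equation}
In particular, $\Psi$ is also equivariant.

\vskip1mm

\noindent {\bf 2.3. Symmetric normalized elements.} We now bring in the involution.

\begin{prop}\label{P:sym}
Let $B$ be a central division $K$-algebra of odd degree $n > 1$ that admits a $K/F$-involution. Then there exist a subfield $L \subset B$, an element $v \in B$, and a $K/F$-involution $\tau$ on $B$ with the following properties:

{\rm (1)} $L/F$ is separable of degree $n$, and $E = LK \simeq L \otimes_F K$ is a maximal subfield of $B$;

{\rm (2)} $v$ is normalized with respect to $E$;

{\rm (3)} $\tau$ fixes $v$ and every element of $L$.
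\end{prop}

\begin{proof}
Let $\tau_0$ be any $K/F$-involution on $B$, and let $S$ be the $F$-space of elements fixed by $\tau_0$. By Galois descent, $S \otimes_F K = B$. So, $S$ is Zariski-dense in $B \otimes_K F_s$, and we can find $u \in S$ whose reduced characteristic polynomial is separable. This polynomial has coefficients in $F$ and is the minimal polynomial of $u$ over $K$. It follows that $L = F[u]$ satisfies (1), and that $S \cap E = L$.

We introduce matrix coordinates as in subsection 2.1, with $Z = K$. Using density again, we pick $w \in S \cap U$, and set
$$
v = \Phi(w) \quad \text{and} \quad \lambda = \Lambda(w).
$$
By Lemma \ref{L:Rowen}, $v$ is a normalized element of $B$. By (\ref{E:equiv}), the invertible diagonal matrix $\lambda$ lies in $B$, hence in $E^{\times}$.

Choose $\gamma \in \Gal(F_s/F)$ extending $\iota$. Then $\theta = \tau_0 \otimes \gamma$ is a well-defined $\gamma$-semilinear anti-automorphism of $B \otimes_K F_s$. It extends $\tau_0$, and it preserves the diagonal subalgebra because $\tau_0(E) = E$. By Lemma \ref{L:mono}, we have $\theta(X) = N \gamma(X)^t N^{-1}$ with $N$ monomial. Since $\Phi(X)^t = \Psi(X^t)$ and $\Lambda(X)^t = \Lambda(X^t)$, the equivariance of our three maps yields
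$$
\theta(\Phi(X)) = \Psi(\theta(X)) \quad \text{and} \quad \theta(\Lambda(X)) = \Lambda(\theta(X)) \quad \text{for all } X \in U.
$$
We now take $X = w$. As $\theta(w) = w$, we obtain with the help of (\ref{E:Psi}) that
$$
\tau_0(v) = \lambda v \lambda^{-1} \quad \text{and} \quad \tau_0(\lambda) = \lambda.
$$
The second relation shows that $\lambda \in L^{\times}$ and that the formula $\tau(x) = \lambda^{-1} \tau_0(x) \lambda$ defines a $K/F$-involution. This involution fixes $L$ pointwise, and by the first relation it fixes $v$.
\end{proof}

\section{The construction of Belmans and Van den Bergh}\label{S:BV}

The material in this section is extracted from Lemmas 4--6 in \cite{BV} and their proofs. We include the arguments because we will need to apply them over a subfield of the center in \S\ref{S:main}, and with weights in \S\ref{S:comm}. We keep the notations of subsection 2.1.

\vskip1mm

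\noindent {\bf 3.1. The trilinear form.} For $r \in A$ and $a, b, c \in E$, set
$$
T_r(a, b, c) = \Trd(arbrcr) - \Trd(arcrbr).
$$
In coordinates, this equals $\sum_{i,j,k} a_i b_j c_k \, \omega_{ijk}$, where
$$
\omega_{ijk} = r_{ij} r_{jk} r_{ki} - r_{ik} r_{kj} r_{ji}.
$$
The coefficient $\omega_{ijk}$ vanishes when two indices coincide and changes sign when two indices are interchanged. Thus, $T_r$ is an alternating $Z$-trilinear form on $E$, and
\begin{equation}\label{E:T}
T_r(a, b, c) = \sum_{i<j<k} \omega_{ijk} \, \Delta_{ijk}(a, b, c), \quad \text{where} \quad
\Delta_{ijk}(a, b, c) = \det \begin{pmatrix} a_i & b_i & c_i \\ a_j & b_j & c_j \\ a_k & b_k & c_k \end{pmatrix}.
\end{equation}

\begin{lemma}\label{L:cycles}
Let $r \in A$, $a \in E^{\times}$ and $b \in E$. Set $t = b/a$ and $x = (arb - bra)a^{-1}$. Then $x_{ii} = 0$ for all $i$, and
\begin{align}
x_{ij} x_{ji} &= - a_i a_j (t_i - t_j)^2 \, r_{ij} r_{ji}, \label{E:two} \\
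x_{ij} x_{jk} x_{ki} + x_{ik} x_{kj} x_{ji} &= - \omega_{ijk} \, \Delta_{ijk}(a, b, bt). \label{E:three}
\end{align}
If, in addition, $\Tr_{E/Z}(a) = \Tr_{E/Z}(b) = 0$, then
\begin{equation}\label{E:sum}
\sum_{i<j} a_i a_j (t_i - t_j)^2 = 0.
\end{equation}
\end{lemma}

\begin{proof}
We have $x_{ij} = a_i (t_j - t_i) r_{ij}$, which gives the first assertion and (\ref{E:two}). It also gives (\ref{E:three}) in view of the Vandermonde identity
$$
\Delta_{ijk}(a, at, at^2) = a_i a_j a_k (t_j - t_i)(t_k - t_i)(t_k - t_j).
$$
Finally, the left-hand side of (\ref{E:sum}) equals $\Tr_{E/Z}(a) \Tr_{E/Z}(bt) - \Tr_{E/Z}(b)^2$.
\end{proof}

\vskip1mm

\noindent {\bf 3.2. Choosing a plane and a basis.} The next statement is where the dimension $5$ is essential.

\begin{lemma}\label{L:plane}
Let $V$ be a $5$-dimensional vector space over a field $F$, let $H \subset V$ be a hyperplane, and let $T$ be an alternating trilinear map from $V$ to a one-dimensional $F$-space. Then there is a $2$-dimensional subspace $W \subset H$ such that $T(W, W, V) = 0$.
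\end{lemma}

\begin{proof}
As $\dim H = 4$, the restriction of $T$ to $H$ is the contraction of a volume form with a vector. So, there is a nonzero $p \in H$ with $T(p, H, H) = 0$. Fix $d \in V \setminus H$. The kernel of the linear map $T(p, \cdot, d)$ on $H$ has dimension $\geq 3$, hence contains a vector $q \notin Fp$. Then $T(p, q, V) = 0$, and we can take $W = Fp + Fq$.
\end{proof}

\begin{lemma}\label{L:basis}
Let $r \in A$ be such that $r_{ij} \neq 0$ for all $i \neq j$, and let $p, q \in E$ be linearly independent over $Z$. Let $F$ be a subfield of $Z$, and set $W = Fp + Fq$ and $m = prq - qrp$.

{\rm (1)} We have $m \neq 0$, and $ma^{-1} \notin Z$ for every $a \in E^{\times}$.

{\rm (2)} Given an $F$-linear map $f$ from $W$ to a one-dimensional $F$-space, there is an $F$-basis $a, b$ of $W$ such that $f(a) = 0$ and $arb - bra = m$.
\end{lemma}

\begin{proof}
(1): We have $m_{ij} = (p_i q_j - q_i p_j) r_{ij}$. Since $q/p \notin Z$, some of these entries are nonzero. So, $ma^{-1}$ is a nonzero matrix with zero diagonal, and therefore is not a scalar.

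(2): Take any nonzero $a \in \ker f$, and complete it to a basis $a, b$ whose transition matrix from $p, q$ has determinant $1$. The expression $arb - bra$ is $F$-bilinear and alternating in $(a, b)$, hence equals $m$.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:main}

\noindent {\bf 4.1. An element with fifth power in $F$.} Let $L$, $E$, $v$ and $\tau$ be as in Proposition \ref{P:sym}. For $a, b, c \in L$, we have
$$
\iota(\Trd(avbvcv)) = \Trd(\tau(avbvcv)) = \Trd(vcvbva) = \Trd(avcvbv).
$$
It follows that $T_v$ restricts to an alternating $F$-trilinear map from $L$ to the one-dimensional $F$-space $K^-$. Since $L/F$ is separable, $H = \ker \Tr_{L/F}$ is a hyperplane in $L$. By Lemma \ref{L:plane}, there is a $2$-dimensional $F$-subspace $W = Fp + Fq$ of $H$ such that
\begin{equation}\label{E:W}
T_v(W, W, L) = 0.
\end{equation}
As $E = L \otimes_F K$, the elements $p$ and $q$ remain linearly independent over $K$. So, $m = pvq - qvp$ is invertible by Lemma \ref{L:basis}(1). Clearly, $\tau(m) = -m$. Consequently, for $a \in W$ we have
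$$
\iota(\Trd(am^{-1})) = \Trd(\tau(m)^{-1} a) = -\Trd(am^{-1}),
$$
i.e. the $F$-linear map $a \mapsto \Trd(am^{-1})$ also takes values in $K^-$. Then Lemma \ref{L:basis}(2) provides an $F$-basis $a, b$ of $W$ such that
\begin{equation}\label{E:ab}
\Trd(am^{-1}) = 0 \quad \text{and} \quad avb - bva = m.
\end{equation}

Set $t = b/a$ and $x = ma^{-1}$, noting that $x \notin K$ by Lemma \ref{L:basis}(1). The reduced characteristic polynomial of $x$ is
$$
X^5 - s_1 X^4 + s_2 X^3 - s_3 X^2 + s_4 X - \Nrd(x),
$$
where $s_d$ is the sum of the principal $d \times d$ minors of $x$. We now apply Lemma \ref{L:cycles} with $r = v$. Since $x$ has zero diagonal, $s_1 = 0$. Since $v$ is normalized and $a, b \in H$, equations (\ref{E:two}) and (\ref{E:sum}) give
$$
s_2 = -\sum_{i<j} x_{ij} x_{ji} = \sum_{i<j} a_i a_j (t_i - t_j)^2 = 0.
$$
Next, as $bt \in L$, it follows from (\ref{E:T}), (\ref{E:three}) and (\ref{E:W}) that
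$$
s_3 = \sum_{i<j<k} (x_{ij} x_{jk} x_{ki} + x_{ik} x_{kj} x_{ji}) = -T_v(a, b, bt) = 0.
$$
Finally, $s_4 = \Nrd(x) \Trd(x^{-1})$ vanishes by (\ref{E:ab}). Thus,
$$
x^5 = \Nrd(x) = \Nrd(m) / N_{L/F}(a).
$$
This element lies in $K^-$ because $\iota(\Nrd(m)) = \Nrd(-m) = -\Nrd(m)$. Therefore, for any nonzero $\kappa \in K^-$, the element $y = \kappa x$ is noncentral and $\alpha = y^5$ lies in $F^{\times}$. This proves the first assertion of the theorem.

\vskip1mm

\noindent {\bf 4.2. The dihedral presentation.} We will use Albert's cyclicity criterion in the following form.

\begin{lemma}\label{L:Albert}
Let $A$ be a central division algebra of prime degree $p$ over a field $Z$. If $A$ contains an element $y \notin Z$ with $y^p = \alpha \in Z$, then $[A] = (\chi, \alpha)$ for some $\chi \in H^1(Z, \Z/p\Z)$.
\end{lemma}

\begin{proof}
The field $Z(y) \simeq Z(\sqrt[p]{\alpha})$ is a maximal subfield of $A$, hence splits $A$. In characteristic $p$, our claim is the classical description of the Brauer classes split by a purely inseparable extension of degree $p$ (cf. \cite[Ch. VII]{Albert}, \cite[\S 9.1]{GS}). Otherwise, let $Z' = Z(\mu_p)$. By Kummer theory, $[A \otimes_Z Z'] = (\chi', \alpha)$ for some $\chi' \in H^1(Z', \Z/p\Z)$. The projection formula then gives $[Z' : Z] \cdot [A] = (\mathrm{cor}_{Z'/Z}\, \chi', \alpha)$, and it remains to note that $[Z' : Z]$ is prime to $p$.
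\end{proof}

So, we can write $[B] = (\chi, \alpha)$ with $\chi \in H^1(K, \Z/5\Z)$. The automorphism $\iota$ acts on $H^1(K, \Z/5\Z)$, $K^{\times}$ and $\Br(K)$ compatibly with the symbol. A $K/F$-involution identifies the conjugate algebra of $B$ with its opposite, and therefore $\iota[B] = -[B]$. Since $\iota(\alpha) = \alpha$, we obtain $(\chi - \iota\chi, \alpha) = 2[B]$. Setting $\chi' = 3(\chi - \iota\chi)$, we then have
$$
[B] = (\chi', \alpha) \quad \text{and} \quad \iota\chi' = -\chi'.
$$
The character $\chi'$ is nonzero because $B$ is a division algebra. Let $M/K$ be the cyclic quintic extension defined by $\chi'$, and let $\sigma$ be the generator of $\Gal(M/K)$ with $\chi'(\sigma) = 1$. The relation $\iota\chi' = -\chi'$ says that $M/F$ is a Galois extension and that the elements of $\Gal(M/F)$ lying over $\iota$ conjugate $\sigma$ to $\sigma^{-1}$. Hence $\Gal(M/F) \simeq D_5$. The algebras $B$ and $(M/K, \sigma, \alpha)$ have the same degree and the same Brauer class, so they are isomorphic. \hfill $\Box$

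\section{Applications to groups of type $\textsf{A}_4$, essential dimension, and corestriction}\label{S:appl}

\noindent {\bf 5.1. Proof of Corollary \ref{C:groups}.} We recall that $\SU(B, \tau)$ is quasi-split precisely when $B$ is split and $\tau$ is adjoint to a hermitian form of Witt index $2$.

First, let $B = (M/K, \sigma, \alpha)$ be dihedral, with standard involution $\tau_1$. A polynomial of odd degree has an irreducible factor of odd degree. So, there is an extension $F'/F$ of odd degree that contains both a root $\beta$ of $X^5 - \alpha$ and a copy of the quintic field fixed by $s$. Then $K' = K \otimes_F F'$ is a field. The $\Z/5\Z$-Galois $K'$-algebra $M' = M \otimes_F F'$ admits a homomorphism to $K'$, hence is split. Letting $M'$ act on itself by multiplication, and letting $y$ act as $\beta\sigma$, we identify $B \otimes_F F'$ with $\mathrm{End}_{K'}(M')$. Under this identification, $\tau_1$ is adjoint to the hermitian form
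$$
h(\mu, \nu) = \Tr_{M'/K'}(s(\mu)\nu).
$$
The automorphism $s$ permutes the five primitive idempotents of $M'$ as a reflection of a pentagon. Choose two of them, $e$ and $e'$, so that $e, s(e), e', s(e')$ are distinct. Then $e$ and $e'$ span a totally isotropic plane, and therefore $\SU(B, \tau_1)$ is quasi-split over $F'$.

Conversely, suppose that $\SU(B, \tau)$ becomes quasi-split over an extension $F_1/F$ of odd degree. By Theorem \ref{T:main}, we may assume that $B$ is dihedral, with standard involution $\tau_1$. Write $\tau(x) = u^{-1} \tau_1(x) u$, where $u \in B^{\times}$ and $\tau_1(u) = u$. Replacing $u$ with $\Nrd(u)u$, we may assume that $\Nrd(u)$ is a square in $F$. The field $F'$ in the previous paragraph can be chosen to contain $F_1$. Over $F'$, the rank one hermitian forms $\langle 1 \rangle$ and $\langle u \rangle$ over $(B, \tau_1)$ correspond under Morita equivalence to $h(\mu, \nu)$ and $h(\mu, u\nu)$. These two forms have rank $5$ and Witt index $2$, and their determinants differ by a square, so they are isometric.

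According to a theorem of Bayer-Fluckiger and Lenstra \cite{BL}, in characteristic $\neq 2$ two nondegenerate hermitian forms over a finite-dimensional algebra with involution that become isometric over an extension of odd degree are isometric over the base field. Thus, $u = \tau_1(g) g$ for some $g \in B^{\times}$, and $x \mapsto gxg^{-1}$ is an isomorphism $(B, \tau) \to (B, \tau_1)$. \hfill $\Box$

\vskip2mm

\noindent {\bf 5.2. Proof of Corollary \ref{C:ed}.} We refer the reader to \cite{BF} for the basic properties of essential dimension. Let $d = 2$ if $X^2 + X - 1$ has a root in $k$, and let $d = 3$ otherwise. By \cite[Corollary B]{BV}, we have $\ed_k(\mathrm{PGL}_5) = d$.

For the lower bound, let $A$ be a central simple algebra of degree $5$ and essential dimension $d$ over an extension $F/k$. The algebra $A \times A^{\mathrm{op}}$ defines an element of $\mathcal{U}_5(F)$. Suppose that it descends to an algebra $B_0$ over a subfield $F_0 \subset F$, and let $K_0$ be the center of $B_0$. The projection onto $A$ maps $K_0$ onto a subfield $F_1 \subset F$ with $[F_1 : F_0] \leq 2$, and then $A$ descends to $F_1$. So, $\mathrm{tr.deg}_k\, F_0 \geq d$.

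For the upper bound, we use the well-known inequality $\ed_k(D_5) \leq d - 1$. Indeed, the action of $D_5 \subset S_5$ on $\mathbb{A}^5$ compresses to a faithful action on the surface parametrizing five points of $\mathbb{P}^1$ up to projective transformations. If $\xi \in k$ is a root of $X^2 + X - 1$, then the matrices
$$
\begin{pmatrix} \xi & -1 \\ 1 & 0 \end{pmatrix} \quad \text{and} \quad \begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix}
$$
generate a copy of $D_5$ in $\mathrm{GL}_2(k)$ that acts faithfully on $\mathbb{P}^1$.

Now let $B \in \mathcal{U}_5(F)$ have center $K$. If $K$ is split, then $B \simeq A \times A^{\mathrm{op}}$ for some central simple $F$-algebra $A$, and $\ed_k(B) \leq d$. If $B \simeq M_5(K)$, then $\ed_k(B) \leq 1$. In the remaining case, $B$ is a division algebra, and by Theorem \ref{T:main} it is built from a $D_5$-extension $M/F$ and an element $\alpha \in F^{\times}$. The extension descends to a subfield $F_0$ of transcendence degree $\leq d - 1$ over $k$, and then $B$ descends, together with its standard involution, to $F_0(\alpha)$. \hfill $\Box$

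\vskip2mm

\noindent {\bf 5.3. Proof of Corollary \ref{C:cor}.} We have $\mathrm{res} \circ \mathrm{cor} = 1 + \iota$, and the restriction is injective on ${}_5\Br(F)$. So, the kernel at hand is the $(-1)$-eigenspace of $\iota$ on ${}_5\Br(K)$. The group ${}_5\Br(K)$ is generated by the classes $(\chi, b)$ of cyclic algebras of degree $5$; this is a theorem of Matzri \cite{Matzri}, and is classical in characteristic $5$ (cf. \cite[\S 9.1]{GS}). Decompose $\chi = \chi^+ + \chi^-$ and $b \equiv b^+ b^- \pmod{K^{\times 5}}$ according to the eigenspaces of $\iota$. The projection of $(\chi, b)$ to the $(-1)$-eigenspace is then
$$
(\chi^+, b^-) + (\chi^-, b^+).
$$
Each summand has trivial corestriction and index dividing $5$. By Theorem \ref{T:main}, it is either trivial or the class of an algebra that is dihedral over $F$. Conversely, dihedral algebras admit $K/F$-involutions, so their classes lie in the kernel. \hfill $\Box$

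\section{Commutators in division algebras of degree five}\label{S:comm}

We begin with the standard criterion for an element to be a commutator.

\begin{lemma}\label{L:crit}
Let $D$ be a central division algebra of degree $5$ over $F$, and let $z \in D$ and $x \in D \setminus F$. If $\Trd(zx^d) = 0$ for $d = -1, 0, 1, 2, 3$, then $z = xy - yx$ for some $y \in D$.
\end{lemma}

\begin{proof}
The operator $y \mapsto xy - yx$ is skew-adjoint for the nondegenerate bilinear form $(y, y') \mapsto \Trd(yy')$. So, its image is the orthogonal complement of its kernel. The kernel is the maximal subfield $F(x)$, which is spanned by $x^{-1}, 1, x, x^2, x^3$.
\end{proof}

\vskip1mm

\noindent {\bf 6.1. Proof of Theorem \ref{T:comm}.} We use the notations of \S\S\ref{S:norm}--\ref{S:BV} with $A = D$, $Z = F$ and $E = L$. Condition (\ref{E:norm}) provides $c_0 \in F^{\times}$ and $\rho \in L_{20}^{\times}$ such that
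$$
(z_i + z_j) \rho_{ij} \rho_{ji} = c_0 \quad \text{for all } i \neq j.
$$
Pick a normalized element $v \in D$ (Lemma \ref{L:Rowen}), and define a matrix $r$ by setting $r_{ii} = 0$ and $r_{ij} = \rho_{ij} v_{ij}$ for $i \neq j$. We claim that $r \in D$. Indeed, by Lemma \ref{L:mono}, for $\gamma \in \Gal(F_s/F)$ the automorphism $\theta = 1 \otimes \gamma$ has the form
$$
\theta(X)_{\pi(i) \pi(j)} = (d_i / d_j) \, \gamma(X_{ij})
$$
for some permutation $\pi$ and some $d_i \in F_s^{\times}$. Since $\theta(z) = z$, we have $\gamma(z_i) = z_{\pi(i)}$, and therefore $\gamma(\rho_{ij}) = \rho_{\pi(i) \pi(j)}$. Combining this with $\theta(v) = v$, we obtain $\theta(r) = r$, as required. By construction,
\begin{equation}\label{E:r}
(z_i + z_j) \, r_{ij} r_{ji} = c_0 \quad \text{for all } i \neq j.
\end{equation}

Next, we consider the $F$-valued trilinear form on $L$ given by
$$
T(a, b, c) = T_r(za, b, c) + T_r(a, zb, c) + T_r(a, b, zc).
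$$
In coordinates,
\begin{equation}\label{E:Tz}
T(a, b, c) = \sum_{i<j<k} (z_i + z_j + z_k) \, \omega_{ijk} \, \Delta_{ijk}(a, b, c),
\end{equation}
so $T$ is alternating. By Lemma \ref{L:plane}, there is a $2$-dimensional subspace $W = Fp + Fq$ of $\ker \Tr_{L/F}$ with $T(W, W, L) = 0$. Set $m = prq - qrp$. By Lemma \ref{L:basis}, this element is invertible, and $W$ has a basis $a, b$ such that
$$
\Trd(zam^{-1}) = 0 \quad \text{and} \quad arb - bra = m.
$$

Let $t = b/a$ and $x = ma^{-1}$, so that $x \notin F$. We have $\Trd(zx^{-1}) = 0$ by the choice of $a$, and $\Trd(z) = 0$ by assumption. Since $x$ has zero diagonal, $\Trd(zx) = 0$. Furthermore, it follows from (\ref{E:two}), (\ref{E:sum}) and (\ref{E:r}) that
$$
\Trd(zx^2) = \sum_{i<j} (z_i + z_j) \, x_{ij} x_{ji} = -c_0 \sum_{i<j} a_i a_j (t_i - t_j)^2 = 0.
$$
Finally, using (\ref{E:three}) and (\ref{E:Tz}), we obtain
$$
\Trd(zx^3) = \sum_{i<j<k} (z_i + z_j + z_k)(x_{ij} x_{jk} x_{ki} + x_{ik} x_{kj} x_{ji}) = -T(a, b, bt) = 0.
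$$
Thus, $z$ is a commutator by Lemma \ref{L:crit}. \hfill $\Box$

\vskip2mm

\noindent {\bf 6.2. Proof of Corollary \ref{C:comm}.} Let $z \in D$ be a nonzero element of reduced trace zero. Suppose first that $F(z)$ is not a separable maximal subfield. Then $\mathrm{char}\: F = 5$ and $z^5 \in F$. If $z \notin F$, then Lemma \ref{L:Albert} and the Skolem--Noether theorem yield an element $\ell \in D$ with $z\ell = (\ell + 1)z$, and hence $z = z\ell - \ell z$. If $z \in F$, then since $D$ is cyclic by \cite[Theorem A]{BV}, we can find $u \in D^{\times}$ and $\ell \in D$ with $u\ell = (\ell + 1)u$, and $z$ is the commutator of $u$ and $z\ell u^{-1}$.

So, we may assume that $L = F(z)$ is a separable maximal subfield, and it is enough to verify (\ref{E:norm}). We note that $\zeta(z)$ is invertible. In characteristic $2$, this is because the $z_i$ are distinct. In other characteristics, a relation $z_i + z_j = 0$ would force the minimal polynomial $P$ of $z$ to satisfy $P(-X) = -P(X)$, hence $P(0) = 0$, which is impossible.

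In case (1), $L_{20}$ is a quadratic \'etale algebra over $L_{10}$, and all quaternion algebras over the field factors of $L_{10}$ are split. Therefore, every element of $L_{10}^{\times}$ is a norm from $L_{20}$.

In case (2), we have $z = c\eta^2$. Then $F(\eta)$ contains the maximal subfield $L$, so $\eta \in L$. Let $\varepsilon \in F$ satisfy $\varepsilon^2 = -1$. The function $(i,j) \mapsto \eta_i + \varepsilon \eta_j$ belongs to $L_{20}$, and its norm is
$$
(\eta_i + \varepsilon \eta_j)(\eta_j + \varepsilon \eta_i) = \varepsilon (\eta_i^2 + \eta_j^2) = \varepsilon c^{-1} (z_i + z_j).
$$
Thus, (\ref{E:norm}) holds in both cases. \hfill $\Box$

\end{document}
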